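\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref,cite}
\usepackage[a4paper,portrait]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{The mm-entropy of stable L\'evy processes in the Skorokhod space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the exact asymptotics of the mm-entropy of every real $\alpha$-stable L\'evy process in the Skorokhod space. This settles a problem of Khamzin and Lifshits, who asked for its order when $\alpha\ge1$. The entropy is equivalent to a multiple of $\eps^{-\alpha}$ for $\alpha>1$ and for the symmetric Cauchy process. For asymmetric Cauchy processes it is equivalent to an explicit multiple of $\eps^{-1}\ln\ln(1/\eps)$. We also compute the sharp constant for $\alpha<1$, and we treat Billingsley's complete distance.
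\end{abstract}

\noindent
{\footnotesize{\it Keywords:} mm-entropy, stable L\'evy processes, Skorokhod distance, subadditivity.}\\
{\footnotesize{\it 2020 Mathematics Subject Classification.} Primary: 60G52, 60G17; Secondary: 41A46, 94A34.}

\tableofcontents

\section{Introduction}

The mm-entropy $H(\eps,\delta)$ of a probability measure on a metric space is the logarithm of the number of balls of radius $\eps$ needed to cover a set of measure $1-\delta$. Quantities of this kind go back to Shannon and were studied for stochastic processes in \cite{PRR}. They are also the basis of the theory of scaling entropy, see the survey \cite{VVZ}. For Gaussian measures on Banach spaces, \cite{VL} relates the mm-entropy to small ball probabilities. For the Wiener measure and the uniform norm its order is $\eps^{-2}$, and \cite{DS} proves that a sharp constant exists in the closely related quantization problem.\\

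For processes with jumps, most known results concern $L^p$ norms, see \cite{LP,AD,ADSV}. The natural state space of a L\'evy process is however the Skorokhod space, whose distance allows a small change of time together with a small uniform error. Khamzin and Lifshits \cite{KL} recently obtained two-sided estimates for the mm-entropy of an $\alpha$-stable L\'evy process with $\alpha<1$. In \cite[Section 5.1]{KL} they observe that their upper bound remains valid for $\alpha\ge1$. They expect the true order in this range to lie between $\eps^{-\alpha}$ and $\eps^{-\alpha}|\ln\eps|$, and leave it as an open problem.\\

We solve this problem, and we obtain an asymptotic equivalent for every index, skewness and drift. For $\alpha<2$, let $c_+r^{-\alpha}$ and $c_-r^{-\alpha}$ be the right and left tails of the L\'evy measure, and let $c=c_++c_-$. Theorem \ref{Main} states that for the Skorokhod distance and every $\delta\in(0,1)$, as $\eps\to0$,
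\[
H(\eps,\delta)\sim
\begin{cases}
\dfrac{(1-\alpha)\,c}{(2+\min(|b|,2))^{\alpha}}\ \eps^{-\alpha}\ln\dfrac1\eps
&\text{if $\alpha<1$ and the drift is $b$,}\\[12pt]
\dfrac c4\ \eps^{-1}\ln\ln\dfrac1\eps
&\text{if $\alpha=1$ and $c_+\ne c_-$,}\\[10pt]
\kappa\,\eps^{-\alpha}&\text{otherwise.}
\end{cases}
\]
The constant $\kappa\in(0,\infty)$ does not depend on $\delta$. It is obtained as a limit, and we have no closed formula for it. For Billingsley's complete distance, which defines the same topology, the three regimes merge: the entropy is equivalent to $2^{-\alpha}c\,\eps^{-\alpha}\ln(1/\eps)$ for every $\alpha<2$, see Theorem \ref{MainB}.\\

The logarithmic factors are the price of locating the large jumps. For the lower bounds we condition on the small jumps and on the sizes of the large ones, so that only independent uniform jump times remain random. For an asymmetric Cauchy process, the compensator acts at scale $\eps$ as a drift of order $\ln(1/\eps)$. A change of time can move the instant of a jump, but not the level at which it occurs, and specifying this level costs $\ln\ln(1/\eps)$. For the upper bounds we code the path along its successive exit times from small intervals, as in \cite{AD}, and add a deterministic covering of linear functions with one jump. In the last regime, the use of self-similarity and concatenated codebooks follows \cite{DS}. Independence of $\delta$ is a strong converse in the spirit of \cite{OS,Kieffer}, and we derive it from Kingman's theorem \cite{Kingman}.\\

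Since the asymptotics do not depend on $\delta$, they pass to every law that is absolutely continuous with respect to a stable one. This includes tempered stable processes, see Section \ref{SecAC}.\\

Section 2 contains the definitions and two coding lemmas. Section 3 deals with the Skorokhod distance and Section 4 with Billingsley's distance. An entropy estimate for exit times is proved in Appendix A.

\section{Skorokhod space and stable L\'evy processes}

\subsection{Definition of the mm-entropy}

Let $D_T$ be the space of real c\`adl\`ag functions on $[0,T]$, and $\Lambda_T$ the group of increasing homeomorphisms of $[0,T]$. We write $\|\cdot\|$ for the uniform norm and $\id$ for the identity. For $g\in D_T$, $r>0$ and $\theta\in(0,\infty]$, the \emph{tube} with center $g$ is
\[
B_T(g;r,\theta)=\left\{f\in D_T:\ \exists\lambda\in\Lambda_T,\ \|f-g\circ\lambda\|<r,\ \|\lambda-\id\|<\theta\right\}.
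\]
Tubes are open in the Skorokhod topology. Composing time changes gives
\begin{equation}\label{triangle}
f,f'\in B_T(g;r,\theta)\ \Longrightarrow\ f\in B_T(f';2r,2\theta).
\end{equation}
The tubes $B_1(g;\eps,\eps)$ are the open balls of the Skorokhod distance
\[
d(f,g)=\inf_{\lambda\in\Lambda_1}\max\left(\|f-g\circ\lambda\|,\|\lambda-\id\|\right),
\]
for which we refer to \cite[Section 12]{Billingsley}.

\begin{definition}
Let $Y$ be a c\`adl\`ag process and $\delta\in(0,1)$. We denote by $N_T(Y;r,\theta,\delta)$ the least number of tubes $B_T(g;r,\theta)$ whose union contains $(Y_t)_{t\le T}$ with probability at least $1-\delta$. The mm-entropy of $Y$ is
\[
H_Y(\eps,\delta)=\ln N_1(Y;\eps,\eps,\delta).
\]
\end{definition}

These numbers are finite because $D_T$ is separable.

\subsection{Background on stable processes}

Throughout, $X$ is a non-deterministic real $\alpha$-stable L\'evy process with $X_0=0$ and $\alpha\in(0,2]$, see \cite{Sato}. For $\alpha<2$ its L\'evy measure is
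\[
\nu(dx)=\alpha\left(c_+\mathbf 1_{x>0}+c_-\mathbf 1_{x<0}\right)|x|^{-1-\alpha}dx,
\]
and we set $c=c_++c_->0$ and $\bar\nu(r)=\nu(\{|x|>r\})=cr^{-\alpha}$.

If $\alpha\ne1$, then $X_t=Z_t+bt$ with $Z$ strictly stable, and we call $b$ the drift of $X$. If $\alpha=1$ we set $Z=X$, which is strictly stable exactly when $c_+=c_-$. By the L\'evy--Khintchine formula, $(\eps^{-1}X_{\eps^\alpha t})_{t\ge0}$ has the law of $Z+b_\eps\id$, where
\[
b_\eps=\begin{cases}b\,\eps^{\alpha-1}&\text{if }\alpha\ne1,\\ (c_--c_+)\ln(1/\eps)&\text{if }\alpha=1.\end{cases}
\]
Consequently
\begin{equation}\label{scaling}
H_X(\eps,\delta)=\ln N_T\left(Z+b_\eps\id;1,\eps^{1-\alpha},\delta\right),\qquad T=\eps^{-\alpha}.
\end{equation}

\subsection{The exit time skeleton}

In this subsection $Z$ may be any nonzero L\'evy process whose L\'evy measure integrates $\ln^+|x|$. Fix $\eta\in(0,1]$ and $T\ge1$. The \emph{$\eta$-exit times} of $Z$ are
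\[
\tau_0=0,\qquad \tau_{i}=\inf\left\{t>\tau_{i-1}:\ |Z_t-Z_{\tau_{i-1}}|>\eta\right\}.
\]
The oscillation of $Z$ on $[\tau_{i-1},\tau_i)$ is at most $2\eta$. In particular, every jump of modulus larger than $2\eta$ occurs at an exit time.

Let $n_T=\#\{i\ge1:\tau_i<T\}$, let $y_i$ be a nearest point of $\eta\mathbb Z$ to $Z_{\tau_i}$, and set
\[
J_i=y_i-y_{i-1},\qquad S(t)=\sum_{i=1}^{n_T}J_i\mathbf 1_{t\ge\tau_i},\quad t\in[0,T].
\]
Almost surely $Z$ is continuous at $T$, and then
\begin{equation}\label{approx}
\|Z-S\|\le2\eta,\qquad |J_i|\le|Z_{\tau_i}-Z_{\tau_i-}|+2\eta.
\end{equation}

We record the times $\tau_i$ only precisely enough to separate them. Let $\zeta_i=\tau_i-\tau_{i-1}$ and let $q_i$ be the least integer with $2^{-q_i}\le\frac14\min(\zeta_i,\zeta_{i+1},1)$. Let $a_i$ be a nearest point of $2^{-q_i}\mathbb Z$ to $\tau_i$, and
\[
I_i=[a_i-2^{-q_i},a_i+2^{-q_i})\cap[0,T),\qquad 1\le i\le n_T.
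\]
These intervals are disjoint and have length at most $1/2$. The point $\tau_i$ is interior to $I_i$, at distance at least $|I_i|/4$ from each endpoint other than $T$. The \emph{skeleton} is the countably valued random variable
\[
\Sigma_T=\left(n_T,(J_i,q_i,a_i)_{1\le i\le n_T}\right).
\]

\begin{lemma}\label{Skeleton}
There is a constant $C$, depending only on $\eta$ and on the law of $Z$, such that for every $T\ge1$ both $\EE(n_T)$ and the Shannon entropy of $\Sigma_T$ are at most $CT$.
\end{lemma}
\begin{proof}
See Appendix \ref{AppSkeleton}.
\end{proof}

By Markov's inequality, for $A>0$ the following holds with probability at least $1-2C/A$:
\begin{equation}\label{typical}
n_T\le AT\quad\text{and}\quad \Sigma_T\in\mathcal S_T:=\left\{\sigma:\ \PP(\Sigma_T=\sigma)\ge e^{-AT}\right\}.
\end{equation}
The set $\mathcal S_T$ has at most $e^{AT}$ elements.

\subsection{Linear functions with one jump}

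For $\ell>0$, $J\in\mathbb R$ and $u\in(0,\ell)$, let
\[
f_u(x)=x+J\mathbf 1_{x\ge u},\qquad x\in[0,\ell].
\]
The next lemma provides one center for all positions $u$ in an arithmetic progression, however large $\ell$ is. This center makes a smaller jump at each candidate position.

\begin{lemma}\label{Ramp}
Let $j$ lie between $0$ and $J/2$, with $|j|\le2$, and let $v\in\mathbb R$. There is $g\in D_\ell$ such that for every $u\in(v+4\mathbb Z)\cap[4,\ell-4]$, some $\mu\in\Lambda_\ell$ satisfies
\[
\|\mu-\id\|\le|j|,\qquad\|f_u\circ\mu-g\|\le\frac{|J-j|}2.
\]
\end{lemma}

\begin{proof}
Let $x_1<\dots<x_k$ be the points of $(v+4\mathbb Z)\cap[4,\ell-4]$, and put $x_0=0$, $x_{k+1}=\ell$. Let $g$ be affine on each $[x_i,x_{i+1})$, with $g(0)=0$, $g(\ell-)=g(\ell)=\ell+J$ and
\[
g(x_i-)=x_i+\frac{J-j}2,\qquad g(x_i)=x_i+\frac{J+j}2,\qquad1\le i\le k.
\]
Given $u\in\{x_1,\dots,x_k\}$, let $\mu$ be affine on each $[x_i,x_{i+1}]$, with $\mu(0)=0$, $\mu(\ell)=\ell$ and $\mu(x_i)=x_i+j\sgn(u-x_i)$ for $1\le i\le k$. Consecutive nodes are at least $4$ apart, so $\mu\in\Lambda_\ell$ and $\|\mu-\id\|\le|j|$.

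Since $\mu(u)=u$, the function $h=g-f_u\circ\mu$ is affine on each $[x_i,x_{i+1})$. It vanishes at $0$ and at $\ell$, and for $1\le i\le k$
\[
\left(2h(x_i-),\,2h(x_i)\right)=
\begin{cases}
(J-3j,\ J-j)&\text{if }x_i<u,\\
(J-j,\ j-J)&\text{if }x_i=u,\\
(j-J,\ 3j-J)&\text{if }x_i>u.
\end{cases}
\]
Finally $|J-3j|\le|J-j|$, because $j$ lies between $0$ and $J/2$.
\end{proof}

\section{The mm-entropy for the Skorokhod distance}

\subsection{Statement of the result}

\begin{theorem}\label{Main}
Let $\delta\in(0,1)$ and let $\eps\to0$.
\begin{enumerate}
\item If $\alpha\in(0,1)$ and $X$ has drift $b$, then
\[
H_X(\eps,\delta)\sim\frac{(1-\alpha)\,c}{(2+\min(|b|,2))^\alpha}\ \eps^{-\alpha}\ln\frac1\eps.
\]
\item If $\alpha=1$ and $c_+\ne c_-$, then
\[
H_X(\eps,\delta)\sim\frac c4\ \eps^{-1}\ln\ln\frac1\eps.
\]
\item If $\alpha\in(1,2]$, or if $\alpha=1$ and $c_+=c_-$, then
\[
H_X(\eps,\delta)\sim\kappa\,\eps^{-\alpha},
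\]
where $\kappa\in(0,\infty)$ does not depend on $\delta$. For $\alpha>1$ it does not depend on the drift either.
\end{enumerate}
\end{theorem}

\begin{remark}
The right-hand sides are regularly varying in $\eps$, so the theorem holds unchanged for closed balls. If the maximum in the definition of $d$ is replaced by a sum, the distance changes by a factor at most $2$, and the three orders of growth stay the same.
\end{remark}

Assertions 1 and 2 are proved together in Section \ref{SecLog}, and Assertion 3 in Section \ref{SecPower}.

\subsection{The logarithmic regimes}\label{SecLog}

\begin{proposition}\label{LogProp}
Let $Z$ be $\alpha$-stable with $\alpha<2$, and let $\delta\in(0,1)$. Let $T\ge1$, $\theta\in(0,1]$ and $L\ge0$ vary in such a way that
\[
T\to\infty,\qquad M:=\max(L,1/\theta)\to\infty,\qquad\theta L\to\beta\in[0,\infty].
\]
Then, with $r_\beta=2+\min(\beta,2)$,
\[
\ln N_T(Z+L\,\id;1,\theta,\delta)\sim\bar\nu(r_\beta)\,T\ln M.
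\]
\end{proposition}

We write $Y=Z+L\,\id$ and $N=N_T(Y;1,\theta,\delta)$. Inequalities involving $T,\theta,L$ are meant to hold far enough along the limit.

\begin{proof}[Proof of the upper bound]
Let $\eta\le1/20$ be the inverse of an integer, with $8\eta<\beta$ if $\beta>0$. Consider the corresponding skeleton of $Z$. By \eqref{approx}, $Y$ is within $2\eta$ of $S+L\,\id$. The latter function is determined by $\Sigma_T$ outside the intervals $I_i$. On $I_i=[s,s')$ it is one of the functions
\[
F_\tau(t)=y_{i-1}+Lt+J_i\mathbf 1_{t\ge\tau},\qquad\tau\in(s,s').
\]
Call a family of c\`adl\`ag functions on $I_i$ a \emph{net} if for every $\tau$ there are a member $g$ and an increasing homeomorphism $\lambda$ of $I_i$ with
\[
\|F_\tau-g\circ\lambda\|\le1-3\eta,\qquad\|\lambda-\id\|<\theta.
\]

\emph{Step 1: there is always a net with at most $1+M/\eta$ elements.} Let $h=\eta/M$, and take the functions $F_{\tau'}$ with $\tau'\in(\frac{s+s'}2+h\mathbb Z)\cap(s,s')$. Every $\tau$ is within $h$ of such a point $\tau'$. Let $\lambda$ send $\tau$ to $\tau'$ and be affine on each side of $\tau$. Then
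\begin{equation}\label{rounding}
\|\lambda-\id\|\le h,\qquad\|F_\tau-F_{\tau'}\circ\lambda\|\le Lh,
\end{equation}
and we have $h\le\eta\theta$ and $Lh\le\eta$.

\emph{Step 2: if $|J_i|\le r_\beta-16\eta$, there is a net with at most $14/\eta$ elements.} When $\beta=0$, the single function $y_{i-1}+Lt+J_i/2$ is a net, with $\lambda=\id$.

Let $\beta>0$ and $J=J_i$. In the variable $x=L(t-s)$, the $F_\tau$ are, up to a common additive constant, the functions $f_u$ of Lemma \ref{Ramp} with $\ell=L(s'-s)$. The allowed displacement of time becomes $\theta L$. As in \eqref{rounding}, we first move $u$ to the grid $(\ell/2+\eta\mathbb Z)\cap(0,\ell)$, at a cost $\eta$ both in space and in the variable $x$. For each of the at most $8/\eta+2$ grid points outside $[4,\ell-4]$, we put $f_u$ itself in the net.

The other grid points fall into at most $4/\eta$ classes modulo $4$. To each class we apply Lemma \ref{Ramp} with
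\[
j=\sgn(J)\,(|J|-2+8\eta)^+.
\]
Since $|J|\le4-16\eta$, we have $|j|\le|J|/2\le2$. The total error in space is at most $\eta+|J-j|/2\le1-3\eta$. The total displacement in $x$ is at most $\eta+|j|\le\min(\beta,2)-7\eta<\theta L$. This proves the claim.

\emph{Step 3: counting.} Call $i$ \emph{large} if $|J_i|>r_\beta-16\eta$. By \eqref{approx}, the number of large indices is at most the number of jumps of $Z$ in $[0,T]$ with modulus above $r_\beta-18\eta$. With probability tending to one it is therefore at most
\[
Q=(1+\eta)\,\bar\nu(r_\beta-18\eta)\,T.
\]
Fix $A$ so that this event and \eqref{typical} hold together with probability at least $1-\delta$.

For each value of $\Sigma_T$ meeting these conditions, take as centers all the functions that equal $S+L\,\id$ outside the $I_i$ and a member of the net on each $I_i$. The time changes of the disjoint intervals $I_i$, extended by the identity, form an element of $\Lambda_T$. Since $2\eta+(1-3\eta)<1$, the path $Y$ lies in one of the corresponding tubes $B_T(g;1,\theta)$. Hence
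\[
N\le e^{AT}(14/\eta)^{AT}(1+M/\eta)^{Q}.
\]
Thus $\limsup\ln N/(T\ln M)\le(1+\eta)\bar\nu(r_\beta-18\eta)$, and we let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Fix $\eta\in(0,1)$ and an integer $m\ge1$, and set $R=r_\beta+3\eta$. Write $Z=Z'+Z''$, where $Z''$ is the sum of the jumps of modulus larger than $R$. These two L\'evy processes are independent. Let $\tau'_i$, $i\ge1$, be the $\eta$-exit times of $Z'$.

A \emph{cell} is an interval $(k/m,(k+1)/m]$ with $k\ge0$ an integer. It is \emph{single} if it lies in $[0,T]$ and contains exactly one jump of $Z''$. Let $\mathcal G$ be generated by $Z'$, by the successive jump sizes of $Z''$ and the cells in which they occur, and by the jump times of $Z''$ outside single cells. Given $\mathcal G$, the jump times $u_V$ in the single cells $V$ are independent and uniform. We write $Y^u$ for the path corresponding to $u=(u_V)_V$. In a single cell,
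\begin{equation}\label{incell}
Y^u(t)=w_V+Z'_t+Lt+J_V\mathbf 1_{t\ge u_V},\qquad t\in V,
\end{equation}
where $w_V$ and $J_V$ are $\mathcal G$-measurable and $|J_V|>R$.

Let $k_V$ be the total number of times $\tau_i'$ and of jumps of $Z''$ in the cells at distance at most $2$ from $V$. It is $\mathcal G$-measurable. Fix a center $g$ and the conditioning, and let
\[
E=\{u:\ Y^u\in B_T(g;1,\theta)\},\qquad E_V=\{u_V:\ u\in E\}.
\]
We claim that $E_V$ is contained in a finite union of intervals of total length at most
\begin{equation}\label{claim}
16\,(1+k_V)^2/M.
\end{equation}
We may assume that $E$ is not empty.

\emph{Case $\beta\ge2$.} Here $M=L$ and $R=4+3\eta$. Fix $v\in E$. For $u\in E$, \eqref{triangle} gives $\lambda$ with $\|Y^u-Y^v\circ\lambda\|<2$ and $\|\lambda-\id\|<2$. So $Y^v$ has a jump of modulus larger than $3\eta$ at $\lambda(u_V)$, which is within distance $2$ of $V$. The path $Y^v$ has at most $k_V$ such jumps. Comparing left limits in \eqref{incell}, we see that $Z'_{u_V-}+Lu_V$ belongs to one of at most $k_V$ intervals of length $4$, which do not depend on $u$.

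The $\tau'_i$ cut $V$ into at most $k_V+1$ pieces, and inside each piece $Z'$ oscillates by at most $2$. For a given piece and a given interval, $u_V$ is thus confined to an interval of length $6/L$. This gives the bound $6k_V(k_V+1)/L$, and \eqref{claim} follows.

\emph{Case $\beta<2$.} Here $\theta\le2/M$ and $R=2+\beta+3\eta$. We show that every $s\in E_V$ is within $2\theta$ of $\inf E_V$, of $\sup E_V$, or of some $\tau'_i$. This gives the bound $4\theta(k_V+2)$, and \eqref{claim} follows again.

Suppose that $s$ is not. Then there are $u^-,u,u^+\in E$ with
\[
u^-_V<s-2\theta,\qquad u_V=s,\qquad u_V^+>s+2\theta,
\]
and $Z'$ stays within $\eta$ of a constant $z$ on $[s-2\theta,s+2\theta]\subset V$. Let $\lambda^-,\lambda,\lambda^+$ be time changes that match the three paths with $g$. Put $x=\lambda(s)$ and $t^\pm=(\lambda^\pm)^{-1}(x)$. Comparison with $Y^u$ gives
\[
|g(x)-g(x-)|\ge|J_V|-2.
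\]
On the other hand, $|t^\pm-s|<2\theta$ and $|t^+-t^-|<2\theta$. By comparison with $Y^{u^-}$ and $Y^{u^+}$, both $g(x)$ and $g(x-)$ are within $1+\eta$ of each of the numbers
\[
w_V+z+Lt^-+J_V\qquad\text{and}\qquad w_V+z+Lt^+.
\]
These numbers are at least $|J_V|-2\theta L$ apart, so
\[
|g(x)-g(x-)|\le2+2\eta-|J_V|+2\theta L.
\]
The two inequalities give $|J_V|\le2+\eta+\theta L<R$, a contradiction. The claim is proved.

Let $Q$ now denote the number of single cells. Since $E\subset\prod_VE_V$, we obtain
\[
\PP\left(Y\in B_T(g;1,\theta)\,\middle|\,\mathcal G\right)\le(16m/M)^{Q}\exp\Big(2\sum_Vk_V\Big).
\]
By the law of large numbers, $Q/T\to\bar\nu(R)e^{-\bar\nu(R)/m}$ in probability. Each exit time or jump is counted in at most $4m+3$ of the $k_V$, so Lemma \ref{Skeleton} for $Z'$ gives $\EE\sum_Vk_V=O(T)$. Set $q=(1-\eta)\bar\nu(R)e^{-\bar\nu(R)/m}$. For $A$ large, the event $\{Q\ge qT,\ \sum_Vk_V\le AT\}\in\mathcal G$ has probability at least $(1+\delta)/2$. Intersecting it with an optimal covering, we get
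\[
\frac{1-\delta}2\le N\,(16m/M)^{qT}e^{2AT}.
\]
Hence $\liminf\ln N/(T\ln M)\ge q$. It remains to let $m\to\infty$ and $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Assertions 1 and 2 of Theorem \ref{Main}]
Replacing $X$ by $-X$ if necessary, assume $b_\eps\ge0$. By \eqref{scaling}, we may apply Proposition \ref{LogProp} with $T=\eps^{-\alpha}$, $\theta=\eps^{1-\alpha}$ and $L=b_\eps$. If $\alpha<1$, then $\beta=|b|$ and $\ln M\sim(1-\alpha)\ln(1/\eps)$. If $\alpha=1$ and $c_+\ne c_-$, then $\beta=\infty$ and $\ln M\sim\ln\ln(1/\eps)$.
\end{proof}

\subsection{The power regime}\label{SecPower}

In this subsection $Z$ is strictly stable with $\alpha\in[1,2]$. For $t>0$, the variable $Z_t$ then has a density, and its support is $\mathbb R$. We set $\theta_0=1$ if $\alpha=1$ and $\theta_0=\infty$ if $\alpha>1$. With $n$ running over the integers, let
\[
\kappa(\delta)=\liminf_{n\to\infty}\frac1n\ln N_n(Z;1,\theta_0,\delta).
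\]
We show in turn that $\kappa(\delta)$ is positive, that it governs $H_Z$ and does not depend on $\delta$, and that a drift has no effect. Positivity comes from the heights of local maxima, which no time change can alter.

\begin{lemma}\label{Positive}
For every $\delta\in(0,1)$, we have $\kappa(\delta)>0$.
\end{lemma}

\begin{proof}
By self-similarity, $N_T(Z;1,\infty,\delta)\ge N_n(Z;\rho,\infty,\delta)$ when $n=\lfloor\rho^\alpha T\rfloor\ge1$. So it is enough to find $\rho\in(0,1/4]$ for which $N_n(Z;\rho,\infty,\delta)$ grows exponentially in $n$.

For $f\in D_n$ and $1\le k\le n$, let $m_k(f)=\sup_{[k-1,k]}f$. Call $k$ a \emph{peak} of $f$ if
\[
m_k(f)>\max(f(k-1),f(k))+4.
\]
For $Z$ these events are independent and have a common probability $p>0$. The \emph{pieces} of $f$ are the nonempty sets $[\tau_i,\tau_{i+1})\cap[0,n]$, where the $\tau_i$ are its $1$-exit times. Let $G$ be the set of paths with at least $Q=\lceil pn/2\rceil$ peaks and at most $An$ pieces. By Lemma \ref{Skeleton}, we can fix $A$ such that $\PP(Z\in G)\ge(1+\delta)/2$ for large $n$.

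Let $B=B_n(g;\rho,\infty)$ meet $G$. Fix $f'\in B\cap G$, and let $s_1,s_2,\dots$ be the suprema of $f'$ over its successive pieces. For $f\in B$, \eqref{triangle} gives $\lambda$ with $\|f-f'\circ\lambda\|<2\rho$. Let $k$ be a peak of $f$, and let $m'$ be the supremum of $f'$ over $\lambda([k-1,k])$. Then $|m'-m_k(f)|\le2\rho$, and $f'<m'-3$ at both endpoints of this interval. Hence $f'<m'-1$ on the pieces containing the endpoints. It follows that $m'=s_i$ for a piece lying in the interior of $\lambda([k-1,k])$. Successive peaks give strictly increasing indices $i$.

On the event $\{Z\in B\cap G\}$ there are therefore $k_1<\dots<k_Q$ and $i_1<\dots<i_Q$ such that each $k_l$ is a peak and $|m_{k_l}(Z)-s_{i_l}|\le2\rho$. A union bound and the Markov property at the times $k_l-1$ give
\[
\PP(Z\in B\cap G)\le2^{(1+A)n}\,\omega(\rho)^Q,\qquad
\omega(\rho)=\sup_{x\in\mathbb R}\PP\left(m_1(Z)>4,\ |m_1(Z)-x|\le2\rho\right).
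\]

The law of $m_1(Z)$ has no atom at any $x>0$. Indeed, by right-continuity at $0$, the equality $m_1(Z)=x$ implies $Z_s+\sup_{t\in[s,1]}(Z_t-Z_s)=x$ for some rational $s\in(0,1)$. The two terms are independent and the first has a density. Hence $\omega(\rho)\to0$ as $\rho\to0$, and we can fix $\rho$ such that $\PP(Z\in B\cap G)\le e^{-n}$ for every tube $B$. Then $N_n(Z;\rho,\infty,\delta)\ge\frac{1-\delta}2e^n$ for large $n$.
\end{proof}

\begin{proposition}\label{Constant}
The number $\kappa=\kappa(\delta)$ is finite and does not depend on $\delta$. For every $\delta\in(0,1)$, we have $\eps^\alpha H_Z(\eps,\delta)\to\kappa$ as $\eps\to0$.
\end{proposition}

We use Kingman's theorem \cite{Kingman} in the following form. Let $\Gamma(m,n)\ge0$, for integers $0\le m<n$, be a measurable function of the terms $m+1,\dots,n$ of an i.i.d.\ sequence, the function depending only on $n-m$. Assume that $\Gamma(l,n)\le\Gamma(l,m)+\Gamma(m,n)$ and $\EE\Gamma(0,1)<\infty$. Then $\Gamma(0,n)/n$ converges almost surely and in $L^1$ to a finite constant.

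\begin{proof}[Proof of Proposition \ref{Constant}]
By self-similarity, for every $n\ge1$,
\begin{equation}\label{scaling2}
H_Z(\eps,\delta)=\ln N_n(Z;\eps n^{1/\alpha},\eps n,\delta).
\end{equation}
For $n=\lfloor\eps^{-\alpha}\rfloor$ we have $\eps n^{1/\alpha}\le1$ and $\eps n\le\theta_0$. Hence
\begin{equation}\label{liminf}
\liminf_{\eps\to0}\eps^\alpha H_Z(\eps,\delta)\ge\kappa(\delta).
\end{equation}
It remains to show that for all $\delta,\delta'\in(0,1)$, the quantity $\limsup\eps^\alpha H_Z(\eps,\delta')$ is finite and at most $\kappa(\delta)$. Fix $\delta$, $\delta'$ and $\rho\in(0,1)$, and put $K=2/\rho+3$.

\emph{Step 1: a dictionary.} For $n\ge2$, let $\pi_n$ be the uniform probability on a set of centers realizing $N_n(Z;1,\theta_0,\delta)$. For $n=1$, take the skeleton with $T=1$ and $\eta=1/4$, and move each jump of $S$ to the midpoint of $I_i$. The resulting function $g$ is determined by $\Sigma_1$, and $Z\in B_1(g;1,1)$ almost surely. Let $\pi_1$ be its law, which has finite entropy by Lemma \ref{Skeleton}.

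An atom $g$ of $\pi_n$ is called a \emph{word} of length $n$, and is given the weight
\[
w(g)=\frac{\pi_n(g)}{4Kn^2}.
\]
The total weight of all words is at most $1/(2K)$.

\emph{Step 2: a subadditive cost.} A \emph{parsing} of $Z$ on $[m,n]$ consists of integers $m=m_0<\dots<m_k=n$ and words $g_i$ of length $l_i=m_i-m_{i-1}$ such that
\[
\left(Z_{m_{i-1}+t}-Z_{m_{i-1}}\right)_{t\le l_i}\in B_{l_i}(g_i;1,\theta_0),\qquad1\le i\le k.
\]
Its cost is $-\sum_i\ln w(g_i)$. Let $\Gamma(m,n)$ be the least cost of a parsing. The minimum is attained because the weights are summable.

Parsings can be concatenated, so $\Gamma$ is subadditive. It is a function of the i.i.d.\ increment paths of $Z$ over unit intervals, and $\EE\Gamma(0,1)<\infty$ by the choice of $\pi_1$. Hence $\Gamma(0,n)/n$ converges almost surely and in $L^1$ to a constant $\gamma<\infty$. For $n\ge2$, parsings with a single word show that
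\[
\PP\left(\Gamma(0,n)\le\ln N_n(Z;1,\theta_0,\delta)+\ln(4Kn^2)\right)\ge1-\delta.
\]
As $\gamma$ is not random, this forces $\gamma\le\kappa(\delta)$.

\emph{Step 3: from parsings to coverings.} Fix an integer $p$ with $\EE\Gamma(0,p)\le(\gamma+\rho)p$, and let $n\to\infty$ along the multiples of $p$. By the law of large numbers, with probability tending to one, $Z$ has a parsing on $[0,n]$ whose cost is at most $(\gamma+2\rho)n$ and whose words have length at most $p$.

Given such a parsing, let $z_i$ be a nearest point of $\rho\mathbb Z$ to $Z_{m_i}$. Define $g\in D_n$ by
\[
g(t)=z_{i-1}+g_i(t-m_{i-1}),\qquad t\in[m_{i-1},m_i),
\]
the last interval being taken closed. Concatenating the time changes shows that
\[
Z\in B_n\left(g;1+\rho,\min(\theta_0,p)\right).
\]
Time changes fix endpoints, so $|z_i-z_{i-1}-g_i(l_i)|\le1+\rho$. Given $g_i$, this leaves at most $K$ values for $z_i-z_{i-1}$.

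Give each finite sequence $(g_i,z_i-z_{i-1})_i$ obeying this constraint the weight $\prod_iw(g_i)$. The total weight of these sequences is at most $\sum_{k\ge1}2^{-k}=1$. So at most $e^{(\gamma+2\rho)n}$ of them have cost at most $(\gamma+2\rho)n$. Each sequence determines $g$. For large multiples $n$ of $p$ we conclude that
\[
\ln N_n\left(Z;1+\rho,\min(\theta_0,p),\delta'\right)\le(\gamma+2\rho)n.
\]

In \eqref{scaling2}, let $n$ be the least multiple of $p$ with $\eps n^{1/\alpha}\ge1+\rho$. Then $\eps n\ge1$ if $\alpha=1$, and $\eps n\to\infty$ if $\alpha>1$. Therefore
\[
\limsup_{\eps\to0}\eps^\alpha H_Z(\eps,\delta')\le(1+\rho)^\alpha(\gamma+2\rho)\le(1+\rho)^\alpha(\kappa(\delta)+2\rho).
\]
The middle term is finite. Letting $\rho\to0$ and using \eqref{liminf} finishes the proof.
\end{proof}

A time change of size $\eps$ displaces the function $b\,\id$ by $|b|\eps$, which is comparable to the radius. So removing the drift requires an argument.

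\begin{lemma}\label{Drift}
Let $\alpha\in(1,2]$ and $X=Z+b\,\id$. Then $\eps^\alpha H_X(\eps,\delta)\to\kappa$ for every $\delta\in(0,1)$.
\end{lemma}

\begin{proof}
Fix $\rho>0$. Let $G_\eps$ be the set of $f\in D_1$ such that:
\begin{itemize}
\item[(a)] $[0,1]$ can be split into at most $\eps^{-3}$ intervals, on each of which $f$ oscillates by at most $\eps$;
\item[(b)] $f$ oscillates by more than $8\eps$ on every closed interval of length $\rho\eps$.
\end{itemize}
We first check that $\PP(X\in G_\eps)\to1$. After scaling, $X$ becomes $Z+b_\eps\id$ on $[0,\eps^{-\alpha}]$, with $b_\eps\to0$. For (a), cut at the integers and at the $\frac14$-exit times of $Z$, and use Lemma \ref{Skeleton}. If (b) fails, at least $\rho\eps^{1-\alpha}-2$ consecutive unit increments are all at most $8$. These increments are independent, and for small $\eps$ each exceeds $8$ with probability at least $\PP(Z_1>9)>0$. A union bound over the starting point shows that the probability of failure tends to zero. The case $b=0$ gives $\PP(Z\in G_\eps)\to1$ as well.

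Let $B=B_1(g;\eps,\eps)$. Let $f\in B\cap G_\eps$, with time change $\lambda$, and let $0=\sigma_0<\sigma_1<\cdots$ be the $3\eps$-exit times of $g$ in $[0,1]$. The values of $f$ at consecutive points $\lambda^{-1}(\sigma_i)$ differ by more than $\eps$. By (a), the $\sigma_i$ therefore split $[0,1]$ into at most $\eps^{-3}$ pieces. On the preimage of a piece under $\lambda$, the oscillation of $f$ is at most $8\eps$. By (b), this preimage has length at most $\rho\eps$.

Let $\mu\in D_1$ be equal to $\rho\eps\lfloor\lambda^{-1}(\sigma_i)/(\rho\eps)\rfloor$ on the piece starting at $\sigma_i$. Then $\|\mu\circ\lambda-\id\|\le2\rho\eps$, so
\[
f\pm b\,\id\in B_1(g\pm b\mu;\eps',\eps'),\qquad\eps'=(1+2|b|\rho)\eps.
\]
The nondecreasing function $\mu$ is determined by the first piece, if any, on which it reaches each positive multiple of $\rho\eps$. For a given $g$ it thus ranges over at most $(\eps^{-3}+1)^{1/(\rho\eps)}$ functions. The logarithm of this number is $o(\eps^{-\alpha})$, since $\alpha>1$. For $0<\delta_1<\delta_2<1$ we obtain
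\[
H_Z(\eps',\delta_2)\le H_X(\eps,\delta_1)+o(\eps^{-\alpha}),\qquad
H_X(\eps',\delta_2)\le H_Z(\eps,\delta_1)+o(\eps^{-\alpha}).
\]
We apply Proposition \ref{Constant} and let $\rho\to0$.
\end{proof}

\begin{proof}[Proof of Assertion 3 of Theorem \ref{Main}]
If $\alpha=1$ and $c_+=c_-$, then $X=Z$ is strictly stable and Proposition \ref{Constant} applies. If $\alpha>1$, we use Lemma \ref{Drift}. In both cases $\kappa>0$ by Lemma \ref{Positive}.
\end{proof}

\subsection{Absolutely continuous changes of law}\label{SecAC}

\begin{corollary}\label{AC}
Let $Y$ be a process whose law on $D_1$ is absolutely continuous with respect to that of $X$. Then $H_Y(\eps,\delta)\sim H_X(\eps,\delta)$ as $\eps\to0$, for every $\delta\in(0,1)$.
\end{corollary}

\begin{proof}
By absolute continuity there are $\delta_1,\delta_2\in(0,1)$ such that, for every Borel set $U$,
\[
\PP(X\in U)\ge1-\delta_1\ \Longrightarrow\ \PP(Y\in U)\ge1-\delta\ \Longrightarrow\ \PP(X\in U)\ge1-\delta_2.
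\]
Thus $H_X(\eps,\delta_2)\le H_Y(\eps,\delta)\le H_X(\eps,\delta_1)$, and Theorem \ref{Main} applies.
\end{proof}

For example, let $Y$ be a L\'evy process with no Gaussian part and with L\'evy measure $e^{\varphi}\nu$, where $\int(e^{\varphi/2}-1)^2d\nu<\infty$. By \cite[Theorem 33.1]{Sato}, its law on $D_1$ is equivalent to that of a stable process with L\'evy measure $\nu$ and a suitable linear term. The corollary therefore covers exponentially tempered stable processes.

\section{The mm-entropy for Billingsley's distance}

The space $(D_1,d)$ is not complete. A complete distance with the same topology is
\[
d^\circ(f,g)=\inf_{\lambda\in\Lambda_1}\max\left(\|f-g\circ\lambda\|,\|\lambda\|^\circ\right),\qquad
\|\lambda\|^\circ=\sup_{s<t}\left|\ln\frac{\lambda(t)-\lambda(s)}{t-s}\right|,
\]
see \cite[Section 12]{Billingsley}. Let $H_X^\circ(\eps,\delta)$ be the mm-entropy of $X$ for $d^\circ$.

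\begin{theorem}\label{MainB}
Let $\alpha\in(0,2)$ and $\delta\in(0,1)$. For every skewness and drift, as $\eps\to0$,
\[
H^\circ_X(\eps,\delta)\sim2^{-\alpha}c\ \eps^{-\alpha}\ln\frac1\eps.
\]
\end{theorem}

\begin{proof}
As before, assume $b_\eps\ge0$, and put $T=\eps^{-\alpha}$ and $L=b_\eps$. In all cases $\eps L\to0$. After scaling, we have to cover $Z+L\,\id$ by the sets
\[
B^\circ(g)=\left\{f\in D_T:\ \exists\lambda\in\Lambda_T,\ \|f-g\circ\lambda\|<1,\ \|\lambda\|^\circ<\eps\right\}.
\]

\emph{Lower bound.} We use the classical covering of Lipschitz functions from \cite{KT}. If $\|\lambda\|^\circ<\eps<1$, then $\lambda-\id$ is $2\eps$-Lipschitz and vanishes at $0$. Classify these maps according to the integers $\lfloor(\lambda(k)-k)/\eps\rfloor$, $k=0,\dots,\lfloor T\rfloor$. There are at most $5^T$ classes. If $\lambda$ and $\lambda_0$ are in the same class, then $\|\lambda-\lambda_0\|\le5\eps$, so $\|\lambda_0^{-1}\circ\lambda-\id\|<14\eps$. Hence $B^\circ(g)$ is covered by at most $5^T$ tubes $B_T(g\circ\lambda_0;1,14\eps)$, and
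\[
H_X^\circ(\eps,\delta)\ge\ln N_T(Z+L\,\id;1,14\eps,\delta)-T\ln5.
\]
By Proposition \ref{LogProp} with $\beta=0$, the right-hand side is equivalent to $\bar\nu(2)\,T\ln(1/\eps)$.

\emph{Upper bound.} We repeat the proof of the upper bound in Proposition \ref{LogProp} with $\beta=0$. In that case Step 2 uses no time change, so only the large indices need attention.

Fix $s\in(0,1/4)$ such that, with probability at least $1-\delta/2$, the process $Z$ has no jump of modulus larger than $1$ in $(T-s,T]$. On this event, for each large index $i$, the time $\tau_i$ is at distance at least $s|I_i|$ from both endpoints of $I_i$. In Step 1 we now use the mesh $h=s\eta\eps|I_i|$. The time change in \eqref{rounding} then has slopes in $[1-\eta\eps,1+\eta\eps]$, so that $\|\lambda\|^\circ<\eps$. Moreover $Lh\le\eta$ for small $\eps$, and the grid has at most $1+1/(s\eta\eps)$ points. The count of Step 3, with $\delta/2$ in place of $\delta$, gives
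\[
H^\circ_X(\eps,\delta)\le(1+\eta)\,\bar\nu(2-18\eta)\,T\ln(1/\eps)+O(T).
\]
We conclude by letting $\eta\to0$.
\end{proof}

Corollary \ref{AC} holds for $d^\circ$ and $\alpha<2$, with the same proof.

\appendix
\section{Proof of Lemma \ref{Skeleton}}\label{AppSkeleton}

Below, $C$ denotes constants depending only on $\eta$ and on the law of $Z$. By the strong Markov property, the $\zeta_i$ are i.i.d.\ with values in $(0,\infty)$. The variable $n_T+1=\min\{i:\tau_i\ge T\}$ is a stopping time for this sequence. Wald's identity gives
\[
\EE(n_T+1)\,\EE\min(\zeta_1,1)=\EE\sum_{i=1}^{n_T+1}\min(\zeta_i,1)\le T+1,
\]
so $\EE(n_T+1)\le CT$.

Write $Z$ as the sum of a linear function, a square integrable martingale and a compound Poisson process. Doob's inequality then yields
\[
\PP(\zeta_1\le t)\le\PP\Big(\sup_{s\le t}|Z_s|\ge\eta\Big)\le Ct,
\]
and hence $\EE\ln^+(1/\zeta_1)<\infty$. Since $q_i\le3+\log_2^+(1/\zeta_i)+\log_2^+(1/\zeta_{i+1})$, Wald's identity also gives $\EE\sum_{i\le n_T}q_i\le CT$. By \eqref{approx} and the integrability assumption on the L\'evy measure,
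\[
\EE\sum_{i\le n_T}\ln\left(1+|J_i|/\eta\right)\le C\,\EE(n_T)+\EE\sum_{t\le T}\ln^+|Z_t-Z_{t-}|\le CT.
\]

We now describe a binary prefix code for $\Sigma_T$. First write $n_T$ in unary. Then, with $a_0=0$, write for each $i\le n_T$:
\begin{itemize}
\item the integer $J_i/\eta$, in a prefix code of length at most $2\log_2(1+|J_i|/\eta)+3$;
\item the nonnegative integers $q_i$ and $\lfloor a_i\rfloor-\lfloor a_{i-1}\rfloor$, in unary;
\item the fractional part of $a_i$, with $q_i$ bits.
\end{itemize}
The differences $\lfloor a_i\rfloor-\lfloor a_{i-1}\rfloor$ add up to at most $T+1$. By the estimates above, the expected length of the code is at most $CT$. The entropy of a random variable is at most the expected length of any binary prefix code for it, and the lemma follows. \qed

\end{document}
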